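# FPT Approximation for the $L_p$ Norm of Radii under Uniform Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of splitting $n$ points of a metric space into $k$ clusters of at most $U$ points each, minimizing the $L_p$ norm of the cluster radii. For $p=1$, the best ratio achievable in fixed-parameter tractable (FPT) time was recently shown to be $2$. For $p>1$, the best known ratio was $\min\{3,(2^{2p-1}+1)^{1/p}\}+\varepsilon$.

For all fixed $p$ and $\varepsilon$, we give deterministic algorithms with running time $2^{O(k\log^2k)}n^{O(1)}$. With soft capacities, where centers may coincide, the ratio is $2+\varepsilon$ for every $p\ge1$. This is optimal unless $\mathsf{FPT}=\mathsf{W[1]}$. With hard capacities, the ratio is $\alpha_p+\varepsilon$, where $\alpha_2<2.31$ and $\alpha_p=2+O(1/p)$. This improves the known bound for every $p>1$. The main new tool is a short list of pairs of covers, one of which serves at least as many points as the optimum in each of several regions.

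## 1 Introduction

The $L_p$ norm of the cluster radii interpolates between two standard clustering objectives: the sum of radii and $k$-center. We consider it when each cluster may hold at most $U$ points. Capacities are *hard* if the centers must be distinct points, and *soft* otherwise. We look for approximation algorithms with running time $f(k)\,n^{O(1)}$.

For the sum of radii with uniform hard capacities, Inamdar and Varadarajan [IV20] gave an FPT $28$-approximation. Bandyapadhyay, Lochet and Saurabh [BLS23] lowered the ratio to $4+\varepsilon$, and Jaiswal, Kumar and Yadav [JKY24] lowered it to $3+\varepsilon$. The theorem of [JKY24] also gives the ratio $(1+\varepsilon)(2^{2p-1}+1)^{1/p}$ for the $L_p$ norm. Filtser and Gadekar [FG26] obtained $3+\varepsilon$ for every monotone symmetric norm. Very recently, Feng, Li, Fan, Huang and Feng [FLF+26] settled the case $p=1$. For both hard and soft capacities, they gave a $2$-approximation in time $2^{O(k^4\log k)}n^{O(1)}$ and a matching lower bound.

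To our knowledge, the bounds of [JKY24, FG26] are still the best for $p>1$. The algorithm of [FLF+26] lets a cluster of radius $r$ pay for lengthening another radius $\rho$ by about $r$. When $p>1$ and $\rho\gg r$, this costs about $p\rho^{p-1}r$, far more than the available $r^p$.

### 1.1 Our Results and Techniques

Throughout, $p$ and $\varepsilon$ are fixed. Hidden constants, including the exponent of $n$, may depend on both.

**Theorem 1.** *For every $p\ge1$ and $\varepsilon>0$, there is a deterministic $(2+\varepsilon)$-approximation algorithm for the $L_p$ norm of radii with uniform soft capacities. It runs in time $2^{O(k\log^2k)}n^{O(1)}$.*

Our second result is for hard capacities, the model of [JKY24].

**Theorem 2.** *For $p>1$, let*
$$\alpha_p=\Big(2^p+\big(1-2^{-p/(p-1)}\big)^{1-p}\Big)^{1/p}.$$
*For every $\varepsilon>0$, there is a deterministic $(\alpha_p+\varepsilon)$-approximation algorithm for the $L_p$ norm of radii with uniform hard capacities. It runs in time $2^{O(k\log^2k)}n^{O(1)}$. Moreover, $\alpha_p<2\,(3/2)^{1/p}<\min\{3,(2^{2p-1}+1)^{1/p}\}$.*

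| $p$ | 1.5 | 2 | 3 | 10 |
|---|---|---|---|---|
| Previous ratio | 2.93 | 3 | 3 | 3 |
| Hard capacities (Theorem 2) | 2.48 | 2.31 | 2.19 | 2.05 |
| Soft capacities (Theorem 1) | 2 | 2 | 2 | 2 |

The table rounds up and omits $\varepsilon$. The following lower bound is a direct consequence of the reduction in [FLF+26].

**Theorem 3.** *Unless $\mathsf{FPT}=\mathsf{W[1]}$, for no $p\ge1$ and $\varepsilon>0$ is there a deterministic FPT $(2-\varepsilon)$-approximation algorithm for the $L_p$ norm of radii with uniform capacities, hard or soft.*

Thus the threshold for soft capacities is $2$ for every $p$. For hard capacities we fall short of a tight bound: when $p>1$, we only show that the threshold lies in $[2,\alpha_p]$.

We now outline the proofs. As in [BLS23, JKY24], we find a point in each optimal cluster that has many points. A ball of twice the optimal radius around that point serves the cluster. The difficulty lies with the small clusters, which we cannot locate.

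Suppose we could enumerate all covers of the input by balls with the optimal radii $r_1,\dots,r_k$. In any such cover $u$, the center of a small cluster $j$ lies in some ball $t$. After its radius is increased by $r_j$, this ball contains cluster $j$, so we can open it in place of cluster $j$. If cluster $t$ is large, we have now spent the radii $r_t+r_j$ and $2r_t$. This leads to Theorem 2.

To reach the ratio $2$, we replace the ball of radius $2r_t$ by a ball of radius $r_t$ from a second cover $v$. Neither ball need contain cluster $t$. They must therefore exchange points with neighboring clusters, and a deficit of one point can destroy feasibility. We show that among polylogarithmically many pairs $(u,v)$, one has no deficit in any region shared with the neighbors (Lemma 10).

Enumerating all covers is too slow. We therefore group the radii into well-separated bands, cut each band into pieces with a constant number of clusters, and enumerate within each piece. The cuts are cheap because a ball of radius $\rho$ costs only $\rho^p$, whereas a region with no sparse cut contains exponentially many clusters.

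### 1.2 Preliminaries

An instance consists of a set $P$ of $n$ points, a metric $d$, and integers $k\ge2$ and $U$ with $k\le n\le kU$. A solution chooses $k$ centers in $P$ and assigns every point to a center, at most $U$ to each. The radius of a cluster is the largest distance from its center to one of its points, or $0$ if the cluster is empty. Let $\mathsf{OPT}$ be the least $L_p$ norm of the radii.

Write $B(x,r)=\{y\in P:d(x,y)\le r\}$. Given at most $k$ balls, a maximum flow decides whether the points can be assigned to balls containing them, at most $U$ to each. By flow integrality, it suffices to exhibit a fractional assignment.

The *$\delta$-net* of a set is a maximal subset with pairwise distances greater than $\delta$, computed by a fixed greedy rule. If the set is covered by $k$ balls of radius $\delta/2$, its $\delta$-net has at most $k$ points.

Fix an optimal solution with centers $o_i$, clusters $C_i$ and radii $r_i^\star$. We call $i\in[k]$ a *label* and say that it *owns* the points of $C_i$. The case $\mathsf{OPT}=0$ is trivial. If $U<32k^3$, then $n<32k^4$ and exhaustive search is fast enough. We exclude both cases.

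To *guess* means to branch over all options. A guess is *short* if it has $(k\log n)^{O(1)}$ options. We describe the branch on which all guesses are correct. Any branch that reaches an undefined step, or exceeds the bounds proved for the correct branch, is dropped. We output the cheapest list of at most $k$ balls that passes the flow test.

Assume $\varepsilon\le1$, and set $\gamma=\varepsilon/100$, $N=\lceil\gamma^{-p}/\varepsilon\rceil$ and $\Gamma=\gamma^{1-N}$.

**Lemma 4.** *One guess with $n^2$ options and $k+1$ short guesses give radii $r_i\ge r_i^\star$ and scales $R_1,R_2,\dots$ such that:*

1. *$R_{b+1}=\gamma R_b/\Gamma$ for all $b$;*
2. *every $r_i$ lies in $[R_b/\Gamma,R_b]$ for some $b=O(\log k)$;*
3. *$w:=\sum_i r_i^p\le(1+\varepsilon)^{3p}\,\mathsf{OPT}^p$.*

*Proof.* Guess $R^\star=\max_i r_i^\star$. Round each $\max\{r_i^\star,\varepsilon R^\star/k\}$ up to the form $R^\star(1+\varepsilon)^{-a}$ with $a$ an integer, and guess the result. The norm grows by a factor of at most $(1+\varepsilon)^2$.

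Let class $a\ge0$ consist of the radii in $(\gamma^{a+1}R^\star,\gamma^aR^\star]$. For some $c\in\{0,\dots,N-1\}$, the classes $a\equiv c\pmod N$ carry at most a $1/N$ fraction of the sum of $p$-th powers. Round the radii in each such class up to $\gamma^aR^\star$. The sum grows by a factor of at most $1+\gamma^{-p}/N\le1+\varepsilon$. Take $R_b=\gamma^{c+1+(b-2)N}R^\star$. ∎

Label $i$ is in *band* $b$ if $r_i\in[R_b/\Gamma,R_b]$. In that case $R_{b+1}\le\gamma r_i$. Let $B_i^\star=B(o_i,r_i)$.

A label $i$ is *large* if $|C_i|\ge\mu:=U/(8k^2)$, and *small* otherwise. The small labels together own at most $U/(8k)$ points.

**Lemma 5.** *One short guess per large label $t$ gives distinct points $p_t\in B_t^\star$, none of which is an optimal center.*

*Proof.* It suffices to compute a set $S$ of size $O(k^4\log n)$ that has $2k$ points in every ball of size at least $\mu$. Start with $S=\emptyset$, and let $f\le2kn^2$ be the total shortfall over these balls. At least $f/(2k)$ balls fall short. Since $\mu\ge4k$, each of them has at least $\mu/2$ points outside $S$. Adding the best point to $S$ therefore reduces $f$ by at least $f\mu/(4kn)\ge f/(32k^4)$. Repeat until $f=0$. ∎

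### 1.3 Related Work

For the sum of radii with non-uniform capacities, the ratio $4+\sqrt{13}+\varepsilon$ of [JKY24] was improved in [FG26, DL26], and [FLF+26] reached the optimal ratio $3$. Without capacities, Grandoni, Gupta and Yadav [G GY26] gave an FPT approximation scheme for the sum of radii. It also enumerates a constant number of centers at a time, and its exponent of $n$ also depends on $\varepsilon$.

We borrow several ideas. Reusing the center of a small cluster to relieve a large one appears in [BLS23, JKY24]. Exchanges that preserve cluster sizes appear there and in [FG26]. Guessing from lists whose size is logarithmic in $n$ is used in [FLF+26]. Ball growing goes back to Awerbuch [Awe85].

Sections 2, 3 and 4 prove Theorems 1, 2 and 3, respectively.

## 2 Soft Capacities

We need two combinatorial tools.

**Lemma 6.** *For every $\eta\in(0,1)$ there is an integer $M=M(p,\eta)$ with the following property. Given points $(\pi_i)_{i\in V}$ and $\ell>0$, one can compute in polynomial time a partition of $V$ into a set $W$ and* pieces *of size at most $M$, together with* wall balls *of radius at least $\ell$, such that:*

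1. *$d(\pi_i,\pi_j)>\ell$ whenever $i$ and $j$ lie in different pieces;*
2. *for each $i\in W$, some wall ball contains $B(\pi_i,\ell)$;*
3. *the $p$-th powers of the wall radii sum to at most $\eta|V|\ell^p$.*

*Proof.* Choose an integer $K$ with $(1+\eta)^K\ge(K+1)^p/\eta$, and let $M=\lfloor(1+\eta)^K\rfloor$. While indices remain, pick one, say $i$. Let $V_a$ be the set of remaining indices $j$ with $d(\pi_i,\pi_j)\le a\ell$.

If $|V_K|>M$, move $V_K$ to $W$ and create the wall ball $B(\pi_i,(K+1)\ell)$. It costs at most $\eta|V_K|\ell^p$.

Otherwise, some $a<K$ has $|V_{a+1}|\le(1+\eta)|V_a|$. Make $V_a$ a piece. Move each $j\in V_{a+1}\setminus V_a$ to $W$ and create the wall ball $B(\pi_j,\ell)$. These balls cost at most $\eta|V_a|\ell^p$.

In both cases the cost is charged to indices that are removed. ∎

A vector is *between* two others if each of its coordinates lies weakly between their corresponding coordinates.

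**Lemma 7.** *Let $m$ be a constant, and let each element $y$ of a finite set $F$ carry a vector $s(y)\in\mathbb Z^m$. In polynomial time one can list $O(1+\log|F|)$ pairs $(u,v)\in F^2$ such that every $s(y)$ is between $s(u)$ and $s(v)$ for some listed pair.*

*Proof.* By the Erdős–Szekeres theorem [ES35], any sequence of $a^2+1$ numbers has a weakly monotone subsequence of length $a+1$. Apply this once per coordinate. It follows that any $n_0=2^{2^m}+1$ elements include three whose vectors have one between the other two.

Let $F'$ be the set of elements not yet handled. If $|F'|\ge n_0$, average over its subsets of size $n_0$. At least an $n_0^{-3}$ fraction of the ordered triples $(u,y,v)$ of distinct elements have $s(y)$ between $s(u)$ and $s(v)$. Hence some pair $(u,v)$ handles at least $|F'|/n_0^3$ elements, counting $u$ and $v$. List it and repeat. When $|F'|<n_0$, list $(y,y)$ for each $y\in F'$. ∎

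From now on, let $\eta=\varepsilon/(100\Gamma)^p$, $M=M(p,\eta)$ and $\Delta=U/(2^{M+3}k^2)$.

### 2.1 Algorithm Description

We first guess which labels are large and apply Lemmas 4 and 5. The algorithm opens one *main ball* for each large label, and some *spare balls* in place of the small labels. A small label is *pending* until it is *released*.

There is one stage for each $b=1,2,\dots$, up to the last nonempty band. In stage $b$ we write $R=R_b$ and $R'=R_{b+1}$. Each stage sets aside some point sets called *territories*. Let $D$ be the union of the territories of earlier stages. The following hold at the start of stage $b$.

- **Invariant 1.** Every pending label $j$ is in band $b$ or later, and we know a point $q_j$ with $d(q_j,o_j)\le4R$.
- **Invariant 2.** If $j$ is pending and $t$ is a large label of an earlier band, then $d(o_j,o_t)>r_t+13R$.
- **Invariant 3.** If $i$ is pending, or is large and in band $b$ or later, then $B_i^\star\cap D=\emptyset$.
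- **Invariant 4.** Every point owned by a released label lies in $D$ or in a spare ball.

Initially all small labels are pending, and we guess each $q_j$ from the $2R_1$-net of $P$. A stage has three steps.

**Step 1: walls.** Let $V$ consist of the large labels and the pending labels of band $b$. Put $\pi_i=p_i$ for large $i$ and $\pi_i=q_i$ for pending $i$. Apply Lemma 6 with $\ell=46R$.

Call $i\in V$ *close* to a pending label $j$, of any band, if $d(\pi_i,q_j)\le14R$. If some $i\in W$ is close to $j$, open a wall ball containing $B(\pi_i,\ell)$ as a spare ball, unless it is already open, and release $j$. Note that $B_j^\star\subseteq B(\pi_i,19R)$.

For each label $j$ that is still pending, let $N_j=B(q_j,9R)$, which contains $B_j^\star$. All labels close to $j$ lie in one piece, since $28R\le\ell$. We *attach* $j$ to that piece. If no label is close to $j$, then $j$ is *isolated*. An isolated label belongs to a later band, since otherwise it would be close to itself.

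**Step 2: isolated labels.** Let $Z_0$ be the union of the spare balls. For each isolated $j$, guess whether $o_j\in Z_0$. If so, release $j$. If not, guess a point within $2R'$ of $o_j$ from the $2R'$-net of $N_j\setminus(Z_0\cup D)$. This point will be $q_j$ in the next stage.

These guessed points, together with the points $p_t$ of the large labels of later bands, are the *initial marks*. The *zone* of a mark $z$ is $B(z,4R')$.

Let $Z$ and $Z^+$ be the unions of the present spare balls with their radii increased by $R$ and by $3R$, respectively. Then increase the radii of these balls by $3R$.

**Step 3: pieces.** For each piece that has an attached label, delete its released labels and run the procedure **Sandwich** below. Finally, each large label $t$ of band $b$ that has no main ball receives the main ball $B(p_t,2r_t)$.

#### The procedure Sandwich

Let $Q$ be the piece. Its small labels are attached to it. The other attached labels belong to later bands, and we call them *fine*. Let $N_Q$ be the union of $N_j$ over all labels $j$ attached to $Q$.

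The procedure keeps its own list of marks, starting from the initial marks. Given this list, the territory of $Q$ is
$$X=N_Q\setminus\big(D\cup\text{the zones}\big).$$
Partition $X$ into at most $2^M$ *cells* according to membership in the balls $B(p_t,2r_t)$, for large $t\in Q$.

For a tuple of centers $y\in P^Q$, define
$$\Lambda(y)=X\setminus\Big(Z\cup\bigcup_{i\in Q}B(y_i,r_i)\Big),$$
$$T_0(y)=Z^+\cup\bigcup_{x\in\Lambda(y)}B(x,2R'),\qquad T_i(y)=B(y_i,r_i+14R')\quad(i\in Q).$$
The vector $s(y)$ has one coordinate for each set $I\subseteq Q\cup\{0\}$ and each cell $\tau$:
$$s_{I,\tau}(y)=\Big|\tau\cap\bigcup_{i\in I}T_i(y)\Big|.$$
There are at most $m:=2^{2M+1}$ coordinates. Write $o=(o_i)_{i\in Q}$.

Let $F_0$ be the set of tuples $y$ satisfying the following conditions. The information about $o$ that they use is guessed.

- **(F1)** No $y_i$ is one of the points $p_t$, and $d(y_t,p_t)\le r_t$ for every large $t\in Q$.
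- **(F2)** For every mark $z$, label $i\in Q$ and $\rho\in\{4R',\,r_i+18R'\}$: if $d(o_i,z)\le\rho$, then $d(y_i,z)\le\rho$.
- **(F3)** The $2R'$-net of $\Lambda(y)$ has at most $k$ points.
- **(F4)** $\lfloor s(y)/\Delta\rfloor=\lfloor s(o)/\Delta\rfloor$ in every coordinate.

Run rounds $a=1,\dots,L$, where $L=(m+2)\,2^{m+M}(M+1)^M$. Round $a$ has four lines.

1. Apply Lemma 7 to $F_{a-1}$. Guess a listed pair $(u^a,v^a)$ and a set $G^a$ of coordinates such that $s(u^a)\ge s(o)\ge s(v^a)$ on $G^a$, and $s(u^a)\le s(o)\le s(v^a)$ elsewhere.

2. Guess whether $\Lambda(u^a)$ contains $o_j$ for some small $j\in Q$, or meets $B_j^\star$ for some fine $j$. If so, guess a point of the $2R'$-net of $\Lambda(u^a)$ within $3R'$ of such an $o_j$. Add it to the marks and **restart** from the definition of $X$.

3. For each small $j\in Q$, let $\varphi^a(j)=\bot$ if $o_j\in Z$. Otherwise, let $\varphi^a(j)$ be a label $t\in Q$ with $o_j\in B(u^a_t,r_t)$. Each fine $j$ for which $B_j^\star$ meets $\Lambda(o)$ *selects* a label $t\in Q$ such that $B(u^a_t,r_t)$ meets $B_j^\star$. Let $\Phi^a$ be the set of selected labels. Guess $\varphi^a$ and $\Phi^a$.

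4. For each coordinate in $G^a$, guess which of the ranges $\{0\},[1,2),[2,4),\dots$ contains that coordinate of $s(u^a)-s(o)$. Let $F_a$ consist of the tuples $y\in F_{a-1}$ such that:
   - $s(u^a)-s(y)$ lies in the guessed ranges on $G^a$;
   - $y_j\in Z$ if $\varphi^a(j)=\bot$, and $y_j\in B(u^a_t,r_t)$ if $\varphi^a(j)=t$;
   - $\Lambda(y)\subseteq\bigcup_{t\in\Phi^a}B(u^a_t,r_t+2R')$.

Suppose all $L$ rounds finish without a restart. Then some $m+2$ rounds have the same triple $(G^a,\varphi^a,\Phi^a)=(G,\varphi,\Phi)$. Let $v$ be the tuple $v^a$ of the last of these rounds, and let $\mathcal A$ be the set of the other $m+1$ rounds.

Put each fine label $j$ in the first case that applies.

- **(A)** $B_j^\star$ meets $\Lambda(o)$.
- **(B)** $d(o_j,o_t)\le r_t+13R'$ for some $t\in Q$. Here $j$ selects one such $t$.
- **(C)** $B_j^\star$ meets $Z$.
- **(D)** None of the above holds.

The set $H\subseteq Q$ of *hosts* consists of the values of $\varphi$ other than $\bot$, the labels in $\Phi$, and the labels selected in case (B). Guess $H$ and the cases. For $t\in H$, let $g_t$ be the largest $r_j$ with $\varphi(j)=t$, or $0$ if there is none.

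Guess a round $a\in\mathcal A$ as in Lemma 10 below, and put $u=u^a$. Finish as follows.

- For every host $t$, open the spare ball $B(u_t,\,r_t+g_t+22R')$.
- For every large host $t$, open the main ball $B(v_t,\,r_t+22R')$.
- Release the small labels of $Q$ and the fine labels in cases (A)–(C).
- For each $j$ in case (D), guess a mark within $4R'$ of $o_j$. It will be $q_j$ in the next stage.

### 2.2 Analysis

Lemmas 8–12 concern a single stage, at whose start the invariants hold.

**Lemma 8.** *The guesses in Step 2 can be made and are short. The sets $N_Q$ of different pieces are disjoint. At any time during* **Sandwich** *on a piece $Q$:*

1. *every large label that owns a point of $X$ belongs to $Q$;*
2. *$B_j^\star\cap X=\emptyset$ if $j$ is pending after Step 2 and is not attached to $Q$;*
3. *a point of $X$ whose owner was released before Step 3 lies in $Z$;*
4. *every point of $\Lambda(o)$ is owned by a fine label.*

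*Proof.* Let $j$ be pending after Step 1, and let $i$ own a point $x\in N_j$. Since $d(x,o_j)\le13R$, Invariant 2 shows that $i$ is not a large label of an earlier band. If $i\in V$, then $d(\pi_i,q_j)\le4R+R+9R$, so $i$ is close to $j$. If $i$ was released before Step 2, then $x\in Z_0\cup D$.

Hence, for isolated $j$, every point of $N_j\setminus(Z_0\cup D)$ has its owner in a later band. The $2R'$-net of this set therefore has at most $k$ points. By Invariant 3, the set contains $o_j$ unless $o_j\in Z_0$. This justifies Step 2.

If $N_j$ meets $N_{j'}$, and $i,i'$ are close to $j,j'$ respectively, then $d(\pi_i,\pi_{i'})\le(14+9+9+14)R=\ell$. So $j$ and $j'$ cannot be attached to different pieces.

If $i$ is a large label of a later band, or an isolated label that remains pending, then $B_i^\star$ lies in the zone of an initial mark. Together with the preceding paragraphs, this gives (1) and (2). Part (3) holds because $X$ avoids $D$ and labels released in Step 2 have their balls inside $Z$. Part (4) follows from (1)–(3) and the definition of $\Lambda(o)$. ∎

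**Lemma 9.** *The guesses in each round can be made, and $o\in F_a$ for all $a$. Each label causes at most one restart in the stage.*

*Proof.* The tuple $o$ satisfies (F1) by Lemma 5 and (F3) by Lemma 8(4). It satisfies (F2) and (F4) trivially.

Assume $o\in F_{a-1}$. Line 1 is possible by Lemma 7. If line 2 applies to $j$, then $\Lambda(u^a)$ has a point within $R'$ of $o_j$, so its net has a point within $3R'$. This net has at most $k$ points by (F3). The new zone contains $o_j$, and it contains all of $B_j^\star$ if $j$ is fine. Thus line 2 never applies to $j$ again.

Now suppose that line 2 does not apply. Let $j\in Q$ be small with $o_j\notin Z$. We know that $o_j\in N_Q\setminus D$. If $o_j$ lies in a zone, then (F2) gives $d(o_j,u^a_j)\le8R'\le r_j$, so we may take $\varphi^a(j)=j$. Otherwise $o_j\in X\setminus(Z\cup\Lambda(u^a))$, so $o_j$ lies in some ball $B(u^a_t,r_t)$.

Similarly, if $j$ is fine and $x\in B_j^\star\cap\Lambda(o)$, then $x$ lies in some ball $B(u^a_t,r_t)$. So $j$ can select a label $t$, and then $B_j^\star\subseteq B(u^a_t,r_t+2R')$. By Lemma 8(4), the tuple $o$ satisfies the last condition of line 4. It satisfies the other two by definition. ∎

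Fix the final run of the procedure on $Q$. Let $I$ consist of $0$, the hosts, and the small labels of $Q$. Define
$$S(y)=\bigcup_{i\in I}T_i(y),\qquad E^a=Z^+\cup\bigcup_{t\in H}B(u^a_t,\,r_t+g_t+22R')\quad(a\in\mathcal A).$$
The last two conditions of line 4 and the triangle inequality give
$$T_i(y)\subseteq E^a\qquad\text{if }a\in\mathcal A,\ y\in F_a,\text{ and }i=0\text{ or }i\in Q\text{ is small.}\tag{1}$$
When $\varphi(i)=\bot$, this uses $r_i+14R'\le2R$.

Since $v\in F_a$ for all $a\in\mathcal A$, the spare balls and the main balls of $Q$ together cover $E^a\cup S(v)$ for the chosen round $a$. The next lemma is the key step. It shows that this set has no deficit in any cell.

**Lemma 10.** *There is a round $a\in\mathcal A$ such that every cell $\tau$ satisfies*
$$|\tau\cap(E^a\cup S(v))|\ge|\tau\cap S(o)|.$$

*Proof.* There are fewer cells than rounds in $\mathcal A$. It therefore suffices to show that, for each cell $\tau$, the inequality fails for at most one round.

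Write $f(y)=s_{I,\tau}(y)=|\tau\cap S(y)|$. If the coordinate $(I,\tau)$ is not in $G$, then $f(v)\ge f(o)$ and no round fails. Otherwise let $\delta=f(o)-f(v)\ge0$. Round $a$ fails exactly when $|(\tau\cap E^a)\setminus S(v)|<\delta$.

Suppose rounds $a<c$ both fail. We have $T_t(u^c)\subseteq E^c$ for all $t\in H$. Since $u^c\in F_a$, inclusion (1) gives $S(u^c)\subseteq E^a\cup E^c$. Hence
$$f(u^c)-f(v)\le|(\tau\cap E^a)\setminus S(v)|+|(\tau\cap E^c)\setminus S(v)|<2\delta.$$

Now let $h=f(u^c)-f(o)$, so that $f(u^c)-f(v)=h+\delta$. Since $v\in F_c$, the numbers $h$ and $h+\delta$ lie in the same range of line 4. Thus $h+\delta\le2h$. It follows that $h\ge\delta$ and $h+\delta\ge2\delta$, a contradiction. ∎

**Lemma 11.** *The following hold for each processed piece.*

1. *Every point of $X$ owned by a small label or by a host lies in $S(o)$.*
2. *If $t$ is a host and $x\in T_t(o)$ lies in a zone, then $x$ is within $r_t+22R'$ of both $u_t$ and $v_t$.*
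3. *Every point owned by a large host lies in $X$ or in a zone.*

*Proof.* (1) This is clear for the hosts and the small labels of $Q$. By Lemma 8, only the fine labels $j$ remain. In cases (A) and (C), $B_j^\star\subseteq T_0(o)$. In case (B), $B_j^\star\subseteq T_t(o)$ for the selected host $t$. In case (D), $B_j^\star$ avoids $\Lambda(o)$, $Z$ and every $B_t^\star$ with $t\in Q$. These sets cover $X$, so
$$B_j^\star\cap X=\emptyset\quad\text{in case (D).}\tag{2}$$

(2) Let $z$ be the mark of the zone. Then $d(o_t,z)\le r_t+18R'$. By (F2), the same bound holds for $u_t$ and $v_t$. Finally, $d(z,x)\le4R'$.

(3) Let $t$ be a large host. If $t$ is a value of $\varphi$ or lies in $\Phi$, some attached label $j$ has $d(o_j,u_t)\le R+R'$. By (F1), every $x\in C_t$ satisfies
$$d(q_j,x)\le d(q_j,o_j)+d(o_j,u_t)+d(u_t,p_t)+d(p_t,x)\le8R+R'.$$
If $j$ selected $t$ in case (B), then $d(q_j,x)\le6R+13R'$. In both cases $C_t\subseteq N_j\subseteq N_Q$. By Invariant 3, $C_t$ avoids $D$. ∎

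**Lemma 12.** *The invariants hold after the stage. Over all stages, at most $k$ balls are opened.*

*Proof.* *Invariant 1.* All pending labels of band $b$ have been released. Those that remain are isolated or in case (D). Step 2 handles the isolated ones. In case (D), we have $o_j\in N_Q\setminus D$ and, by (2), $o_j\notin X$. So $o_j$ lies in a zone, and the required mark exists.

*Invariant 2.* Let $j$ remain pending, and let $t$ be a large label of band $b$. If $t$ is close to $j$, then $t$ belongs to the piece of $j$. Since $j$ is in case (D), $d(o_j,o_t)>r_t+13R'$. If $t$ is not close to $j$, then $d(o_j,o_t)>14R-4R-R>r_t+13R'$. For earlier bands, the requirement only weakens.

*Invariant 3.* Large labels of later bands have their balls inside initial zones. For pending labels, use Lemma 8(2) and (2).

*Invariant 4.* Labels released in Steps 1 and 2 are covered by spare balls. Inclusion (1), with $y=o$, handles the small labels of $Q$ and cases (A) and (C). In case (B), $B_j^\star\subseteq T_t(o)\cap(N_Q\setminus D)$. Each of its points lies in the new territory $X$ or in a zone. In the latter case it lies in the spare ball of $t$, by Lemma 11(2).

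To count the balls, charge each opened wall ball to the label that caused it to be opened. Charge the spare ball of a host $t$ to a label $j$ that has $\varphi(j)=t$, or selected $t$ in the chosen round, or selected $t$ in case (B). A small label is charged only when it is released, and at most once. Each large label has exactly one main ball. ∎

After the last stage, all small labels are released. The territories are pairwise disjoint. There are at most $k$ pieces, and hence at most $k2^M$ cells in total.

**Lemma 13.** *The opened balls admit a feasible fractional assignment in which all spare balls together receive load at most $U$.*

*Proof.* Let $\beta=1/(2k)$. First assign the points outside all territories.

- A point owned by a small label goes to a spare ball containing it. One exists by Invariant 4.
- A point owned by a large label that is not a host goes to that label's main ball.
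- A point owned by a large host is split: $\beta$ goes to the host's spare ball and $1-\beta$ to its main ball. Both balls contain it by Lemma 11(2, 3).

Now fix a cell $\tau$ of a piece $Q$. Let $H_L$ be the set of large hosts of $Q$, and put $n_t=|C_t\cap\tau|$. Let $\sigma_\tau$ be the number of points of $\tau$ owned by small labels. Set
$$\nu=\sigma_\tau+\sum_{t\in H_L}n_t,\qquad e_\tau=\sigma_\tau+\Delta.$$
For $t\in H_L$, give the main ball of $t$ the budget $(1-\beta)n_t+e_\tau$ and its spare ball the budget $\beta n_t+e_\tau$. Give every other spare ball the budget $e_\tau$.

We claim that these balls can take total mass $\nu$ from $\tau$ within their budgets. By max-flow min-cut, it suffices to show that every subset $\mathcal J$ of them satisfies
$$\Big|\tau\cap\bigcup\mathcal J\Big|+\big(\text{total budget of the balls outside }\mathcal J\big)\ge\nu.\tag{3}$$

If $\mathcal J$ contains all these balls, then (3) follows from Lemmas 10 and 11(1).

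Otherwise, let $J_v\subseteq H_L$ be the set of labels whose main ball is in $\mathcal J$. Define $J_u\subseteq H_L$ in the same way for spare balls. By (F4),
$$\Big|\tau\cap\bigcup\mathcal J\Big|\ge s_{J_v,\tau}(v)\ge s_{J_v,\tau}(o)-\Delta\ge\sum_{t\in J_v}n_t-\Delta.$$
The same holds with $u$ in place of $v$. So the first term of (3) is at least
$$(1-\beta)\sum_{t\in J_v}n_t+\beta\sum_{t\in J_u}n_t-\Delta.$$
Since some ball is outside $\mathcal J$, the second term is at least
$$(1-\beta)\sum_{t\in H_L\setminus J_v}n_t+\beta\sum_{t\in H_L\setminus J_u}n_t+e_\tau.$$
These two bounds sum to $\nu$, which proves the claim.

The remaining mass of $\tau$ is $|\tau|-\nu$. By Lemma 8(1), it equals the sum of $n_t$ over the large labels $t\in Q$ that are not hosts. If such a label has $n_t>0$, its main ball $B(p_t,2r_t)$ contains all of $\tau$, by the definition of cells. Give it mass exactly $n_t$.

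It remains to add up the loads. Summing over all cells of all pieces,
$$\sum_\tau e_\tau\le\frac U{8k}+k2^M\Delta=\frac U{4k}.$$
A large label $t$ that is not a host receives load $|C_t|\le U$. The main ball of a host receives at most $(1-\beta)U+U/(4k)\le U$. The spare balls together receive at most
$$\beta n+k\cdot\frac U{4k}+\frac U{8k}\le U.\qquad∎$$

**Lemma 14.** *The $p$-th powers of the final radii sum to at most $\big(2^p(1+26\gamma)^p+\varepsilon\big)w$. The wall balls contribute at most $\varepsilon w$, even if their radii are doubled.*

*Proof.* A wall ball of stage $b$ starts with radius at least $46R$. It grows by at most $3\sum_{c\ge b}R_c\le4R$. By Lemma 6, the wall balls of this stage, after doubling, contribute at most
$$\eta|V|(100R)^p=\varepsilon|V|(R/\Gamma)^p\le\varepsilon\sum_{i\in V}r_i^p.$$
Summing over the stages gives $\varepsilon w$.

The spare ball of a host $t$ grows by at most $4R'$ in later stages. Since $R'\le\gamma r_t$, its final radius is at most $(1+26\gamma)(r_t+g_t)$. The main ball of a host has radius at most $(1+26\gamma)r_t$.

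Set aside the factor $(1+26\gamma)^p$, and use
$$(r_t+g_t)^p\le2^{p-1}r_t^p+2^{p-1}g_t^p.$$
Charge the second term to a small label $j$ with $\varphi(j)=t$ and $r_j=g_t$, if $g_t>0$. A large host $t$ then pays $(1+2^{p-1})r_t^p\le2^pr_t^p$. Any other large label $t$ pays $2^pr_t^p$. A small label $j$ pays at most $2^{p-1}r_j^p$ as a host and at most $2^{p-1}r_j^p$ for $\varphi(j)$. ∎

*Proof of Theorem 1.* By Lemmas 4 and 12–14, the correct branch gives a feasible solution of norm at most $(2+O(\varepsilon))\mathsf{OPT}$. Rescale $\varepsilon$.

For the running time, consider one stage. By Lemma 9, it has at most $2k$ runs of **Sandwich**, counting restarts. Each run makes $O(1)$ short guesses for (F4) and its rounds.

There are $O(k)$ marks in the stage. For a mark $z$, every $i\in V\setminus W$ with $d(o_i,z)\le r_i+18R'$ has $d(\pi_i,z)\le6R$. All such labels lie in one piece, so one short guess per mark supplies (F2) for all pieces. The remaining guesses of the stage are short, and there are $O(k)$ of them.

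There are $O(\log k)$ stages, so the number of branches is $n^2(k\log n)^{O(k\log k)}$. Since $(\ln n)^a\le a!\,n$ for every positive integer $a$, this is $2^{O(k\log^2k)}n^{O(1)}$. Each branch takes polynomial time because $|F_0|\le n^M$. ∎

## 3 Hard Capacities

The analysis in Section 2 applies equally when the fixed solution is an optimum for hard capacities. We now make the centers of the opened balls distinct.

*Proof of Theorem 2.* Modify the output of each branch in three ways.

1. For each large host $t$, replace its main ball $B(v_t,r_t+22R')$ by $B(p_t,2r_t+22R')$. By (F1), the new ball contains the old one.
2. Move the center of each opened wall ball to one of its points that is not among the $p_t$, and double its radius. Such a point exists because the ball contains an optimal center.
3. Among spare balls with the same center, keep only the largest.

The main balls are now centered at the distinct points $p_t$. No spare ball is centered at such a point, by (F1) and modification 2. Modification 3 preserves feasibility, since all spare balls together have load at most $U$ by Lemma 13. If fewer than $k$ centers remain, add unused points with empty clusters.

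As in Lemma 14, the $p$-th powers of the radii sum to at most
$$(1+26\gamma)^p\Big(\sum_{t\text{ large}}2^pr_t^p+\sum_{t\text{ host}}(r_t+g_t)^p\Big)+\varepsilon w.$$
Let $\lambda=1-2^{-p/(p-1)}$. By convexity,
$$(r_t+g_t)^p\le\lambda^{1-p}r_t^p+(1-\lambda)^{1-p}g_t^p=\lambda^{1-p}r_t^p+2^pg_t^p.$$
Charge the last term to a small label as before. Every label $i$, large or small, then pays at most $(2^p+\lambda^{1-p})r_i^p=\alpha_p^pr_i^p$. The ratio is therefore $\alpha_p+O(\varepsilon)$, and the running time is unchanged.

Finally, $\lambda>1/2$ gives $\alpha_p^p<3\cdot2^{p-1}$, that is, $\alpha_p<2(3/2)^{1/p}<3$. With $x=2^{p-1}>1$, we also have $3x<2x^2+1=2^{2p-1}+1$. This proves the comparison in the theorem. ∎

Modification 1 is the only source of loss relative to Theorem 1. Our argument needs it because $u_t$ and $v_t$ may coincide, and no other point need lie near them. Whether the ratio $2+\varepsilon$ is achievable with hard capacities for all $p>1$ remains open.

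## 4 Hardness of Approximation

We use the following result of Feng et al. [FLF+26, Lemma 3.1 and the reduction that follows it]. It builds on Lin's inapproximability theorem for cliques [Lin21].

**Theorem 15 ([FLF+26]).** *Fix $c>1$. Consider instances with $n=kU$, $U\ge2$ and all nonzero distances in $\{1,2\}$, whose minimum sum of radii has the same value $2k-\nu$ under hard and soft capacities. It is $\mathsf{W[1]}$-hard, with parameter $k$, to distinguish $\nu=k-1$ from $\nu<(k-1)/c$.*

*Proof of Theorem 3.* In these instances every cluster has exactly $U\ge2$ points, so its radius is $1$ or $2$. Hence $\nu$ is the largest possible number of clusters of radius $1$. For the $L_p$ norm, it follows that
$$\mathsf{OPT}^p=\nu+2^p(k-\nu).$$

Instances with $k\le c$ can be solved exactly in polynomial time, so assume $k>c$. If $\nu=k-1$, then $\mathsf{OPT}^p\le k(1+2^p/c)$. If $\nu<(k-1)/c$, then $\mathsf{OPT}^p\ge2^pk(1-1/c)$. For large enough $c$, the two bounds on $\mathsf{OPT}$ differ by a factor greater than $2-\varepsilon$. ∎
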